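\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{A short proof that products are optimal in the intersection--union problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

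\begin{abstract}
Consider families of subsets of $[n]$ in which any two members have at least $p$ common elements and a union of size at most $n-q$. Frankl conjectured that some largest such family is a product of two families on disjoint ground sets. Chang, Frankl and Wang proved this for $p,q\ge2$ and $n\ge2^{15}(p+q-2)^3$. We give a short proof of their theorem, which works under the weaker assumption $\sqrt n\ge28(\max\{p,q\}-1)\ln n$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and give a family $\cF\subseteq2^{[n]}$ the measure $\mu(\cF)=2^{-n}|\cF|$. We say that $\cF$ is \emph{$p$-intersecting} if any two members share at least $p$ elements, and \emph{$q$-union} if the family of complements $\cF^c=\{[n]\setminus F:F\in\cF\}$ is $q$-intersecting. A \emph{$(p,q)$-family} satisfies both conditions.

Denote by $w(n,t)$ the largest measure of a $t$-intersecting family in $2^{[n]}$, and call an integer $m\ge t$ \emph{admissible} for $t$ if $m\equiv t\pmod2$. Katona determined $w$.

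\begin{theorem}[Katona \cite{K1}]\label{thm:katona}
If $m$ is admissible for $t\ge1$, then
\[
w(m,t)=w(m+1,t)=2^{-m}\sum_{i\le(m-t)/2}\binom mi .
\]
\end{theorem}

He later raised the two-sided question.

\begin{problem}[Katona \cite{K2}]
For $n\ge p+q$, find the largest measure $w(n,p,q)$ of a $(p,q)$-family in $2^{[n]}$.
\end{problem}

Daykin and Lov\'asz \cite{DL} and Seymour \cite{Se} showed that $w(n,1,1)=1/4$, and Frankl \cite{F1} proved that $w(n,1,q)=\frac12w(n-1,q)$. In general, the product of a $p$-intersecting family and a $q$-union family on complementary parts of $[n]$ is a $(p,q)$-family. Hence
\[
w(n,p,q)\ge B_n:=\max_{n_1+n_2=n}w(n_1,p)\,w(n_2,q).
\]
Frankl's Intersection--Union Product Conjecture, which goes back to \cite{F1}, says that equality always holds. Chang, Frankl and Wang \cite{CFW} recently confirmed it for $p,q\ge2$ and $n\ge2^{15}(p+q-2)^3$; we refer to their paper for further history. We prove their theorem in a larger range.

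\begin{theorem}\label{thm:main}
Let $p,q\ge2$ and $n\ge p+q$. If
\begin{equation}\label{eq:range}
\sqrt n\ge28\bigl(\max\{p,q\}-1\bigr)\ln n,
\end{equation}
then $w(n,p,q)=B_n$. In particular, this holds whenever $n\ge2^{15}(p+q-2)^3$.
\end{theorem}

Thus $n$ need only be of order $(p+q)^2\ln^2(p+q)$ rather than $(p+q)^3$.

The outer frame of our argument comes from \cite[Section~4]{CFW}. One places the family in the intersection of an up-set and a down-set, bounds their covariance by reverse hypercontractivity, and sums by parts. In \cite{CFW} this loses a logarithm of the influences, which may be exponentially small, so it yields only approximate disjointness of the relevant coordinates. The exact result is then reached through stability, localization, and an analysis of exceptional projections by Harper's theorem and a coupling.

Our new ingredient, Lemma~\ref{lem:tail}, bounds the excess over Katona's bound by a variance, and thereby gains the same logarithm. The summation by parts then proves the theorem outright. The later stages of \cite{CFW} and its generating-set argument are not needed, and no result of that paper is assumed. The idea of offsetting the logarithm in a correlation inequality \cite{T96,KMS} by the one in Talagrand's variance inequality \cite{T94} was used by Friedgut, Kahn, Kalai and Keller \cite[Section~4]{FKKK} in their work on Chv\'atal's conjecture.

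Section~\ref{sec:prelim} collects the standard tools and outlines the argument. Section~\ref{sec:influence} derives the two analytic inequalities, Section~\ref{sec:excess} proves the key lemma, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Routine numerical estimates are checked in the appendix.

\section{Preliminaries and proof overview}\label{sec:prelim}

\subsection{Notation}

Sets are identified with their characteristic vectors, and $\mu$ and $\E$ refer to the uniform measure on the cube at hand. A family is \emph{increasing} if it is closed under taking supersets. Families $\cU,\cV$ are \emph{cross $t$-intersecting} if $|U\cap V|\ge t$ for all $U\in\cU$ and $V\in\cV$. The \emph{density} of a family of $k$-subsets of $[N]$ is its size divided by $\binom Nk$.

The function $w(m,t)$ is nondecreasing in $m$ and at most $1/2$. Suppose that $t=h+1$ and $N=2r+h$ with $r,h\ge1$, and put $\nu_k=2^{-N}\binom N{r+k}$ for $k\in\mathbb Z$. By Theorem~\ref{thm:katona} and Pascal's rule,
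\begin{equation}\label{eq:levels}
w(N-1,t)=w(N,t)=\sum_{k<0}\nu_k+\frac rN\,\nu_0,
\qquad
w(N+1,t)=\sum_{k<0}\nu_k+\frac12\,\nu_0 .
\end{equation}

\subsection{Boolean function analysis}

For a real function $f$ on a cube, let $D_if$ be its value with $x_i=1$ minus its value with $x_i=0$. The \emph{influence} of $i$ is $I_i[f]=\E|D_if|$, and the influences of a family are those of its indicator. Expand $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}(2x_i-1)$, and let $T_\rho f=\sum_S\rho^{|S|}\hat f(S)\chi_S$. With $\langle f,g\rangle=\E[fg]$ we have $\langle D_if,T_\rho D_ig\rangle=4\sum_{S\ni i}\rho^{|S|-1}\hat f(S)\hat g(S)$. Integrating and summing over $i$ gives the standard identity
\begin{equation}\label{eq:cov}
\Cov(f,g)=\frac14\sum_i\int_0^1\langle D_if,T_\rho D_ig\rangle\,d\rho .
\end{equation}

\subsection{Classical theorems}

Call $\cP\subseteq2^{[N]}$ a \emph{ball} if, for some $s$, it contains every set of size less than $s$ and no set of size greater than $s$.

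\begin{theorem}[Harper \cite{Harper}, in the form of Frankl and F\"uredi \cite{FF}]\label{thm:harper}
Let $\cU,\cV\subseteq2^{[N]}$ satisfy $|U\triangle V|\ge t$ for all $U\in\cU$, $V\in\cV$. Then there are balls $\cP,\cQ$ with $|\cP|=|\cU|$ and $|\cQ|=|\cV|$ such that $|P\triangle([N]\setminus Q)|\ge t$ for all $P\in\cP$, $Q\in\cQ$.
\end{theorem}

\begin{theorem}[Sperner \cite{Sp}]\label{thm:sperner}
An antichain in $2^{[N]}$ has at most $\binom N{\lfloor N/2\rfloor}$ members.
\end{theorem}

The nontrivial eigenvalues of the Kneser graph on $\binom{[N]}r$ are at most $r/(N-r)$ times its degree in absolute value \cite{Lo}. The Hoffman-type bound for two vertex sets with no edge between them \cite{Hae} therefore reads as follows.

\begin{theorem}\label{thm:hoffman}
Let $N>2r$ and $\sigma=r/N$. If two cross $1$-intersecting families in $\binom{[N]}r$ have densities $\alpha$ and $\beta$, then $(1-\sigma)^2\alpha\beta\le\sigma^2(1-\alpha)(1-\beta)$.
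\end{theorem}

Last come the Bonami--Beckner inequality (see \cite[Chapter~9]{OD}) and Borell's reverse inequality (see \cite[Corollary~3.3]{MORSS}). Here $\|f\|_s=(\E|f|^s)^{1/s}$.

\begin{theorem}\label{thm:hyper}
For nonnegative functions $f,g$ on a cube and $0<\rho<1$,
\[
\langle f,T_\rho f\rangle\le\|f\|_{1+\rho}^2,
\qquad
\langle f,T_\rho g\rangle\ge\|f\|_{1-\rho}\|g\|_{1-\rho}.
\]
\end{theorem}

\subsection{Shifting}\label{sec:shift}

A family is \emph{left-shifted} if replacing an element of a member by a smaller element outside that member always gives a member. \emph{Right-shifted} is defined with the order reversed. The usual shifting operations turn a $(p,q)$-family into a left-shifted $(p,q)$-family $\cF$ of the same size \cite{F87}.

Let $\cA$ consist of all supersets of members of $\cF$, and let $\cB$ consist of all supersets of members of $\cF^c$. Then $\cF\subseteq\cA\cap\cB^c$, and
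\begin{equation}\label{eq:pair}
\begin{aligned}
&\cA\text{ is increasing, left-shifted and $p$-intersecting;}\\
&\cB\text{ is increasing, right-shifted and $q$-intersecting.}
\end{aligned}
\end{equation}
For a pair as in \eqref{eq:pair}, put
\begin{equation}\label{eq:C}
C=\mu(\cA)\mu(\cB)-\mu(\cA\cap\cB^c)=\Cov(\mathbf 1_{\cA},1-\mathbf 1_{\cB^c}).
\end{equation}
The function $1-\mathbf 1_{\cB^c}$ is increasing and has the same influences as $\cB$. These equal $4\mu(\{B\in\cB:i\in B\})-2\mu(\cB)$, so they are nondecreasing in $i$. Reversing the order of $[n]$ exchanges the roles of $(\cA,p)$ and $(\cB,q)$ and does not change $C$.

\subsection{Proof overview}

We must show that $\mu(\cA)\mu(\cB)-B_n\le C$. Both sides will be estimated through the same damped influences. Set $\lambda=0.8/\sqrt n$ and define the increasing function
\[
\psi(z)=\frac{z}{1+\frac14\ln_+(\lambda/z)},\qquad\psi(0)=0,
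\]
where $\ln_+=\max\{\ln,0\}$. With $a_i=\psi(I_i[\cA])$ and $b_i=\psi(I_i[\cB])$, we prove
\[
C\ge\frac1{5\ln n}\sum_ia_ib_i
\qquad\text{and}\qquad
\mu(\cA)-w(j,p)\le\frac{0.6(p-1)}j\sum_{i>j}a_i ,
\]
the latter for $2000(p-1)^2\le j<n$.

Suppose that $\mu(\cA)\ge w(m,p)$ with $m$ admissible and at most about $n/2$. By the second inequality, the tail sums of $(a_i)$ are, up to a constant factor, at least those of the sequence equal to $1/\sqrt m$ on $[m]$ and to $0$ elsewhere. So $\sum_ia_ib_i$ is at least of order $m^{-1/2}\sum_{i\le m}b_i$. The second inequality, now for $\cB$, bounds this last sum below in terms of $\mu(\cB)-w(n-m,q)$. The outcome is $C\ge\mu(\cB)-w(n-m,q)$, and the theorem follows by interpolating in $m$.

\subsection{Binomial and numerical estimates}

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:binomial}
Let $t=h+1\ge2$, and let $m\ge2000h^2$ be admissible for $t$.
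\begin{itemize}
\item[(i)] We have $2^{-N}\binom N{\lfloor N/2\rfloor}\le0.8/\sqrt N$ for all $N\ge1$, and $2^{-N}\binom Nr\ge0.79/\sqrt N$ if $N=2r+h\ge2000h^2$.
\item[(ii)] If $2000h^2\le j\le m$, then $w(m,t)-w(j,t)\ge0.39h\,(1/\sqrt j-1/\sqrt m)$.
\item[(iii)] $0.39h/\sqrt m\le\frac12-w(m,t)\le0.4h/\sqrt m$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:numerical}
Let $p,q\ge2$ and $n\ge p+q$. If $n\ge2^{15}(p+q-2)^3$, then \eqref{eq:range} holds. If \eqref{eq:range} holds, then $n>10^5$ and $\sqrt n\ge322(\max\{p,q\}-1)$.
\end{lemma}

\section{Variance and covariance bounds}\label{sec:influence}

The first lemma is a version of Talagrand's inequality \cite{T94} with an explicit constant, proved by the semigroup method (compare \cite{CL}).

\begin{lemma}\label{lem:var}
Let $\Lambda\ge\lambda$, and let $\phi$ be a function on a cube with $0\le D_i\phi\le\Lambda$ for every $i$. Then
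\[
\Var(\phi)\le\frac\Lambda4\sum_i\psi(I_i[\phi]).
\]
\end{lemma}

\begin{proof}
Fix $i$ with $z=I_i[\phi]>0$, and put $s=\ln(\Lambda/z)\ge\ln_+(\lambda/z)$. The function $D_i\phi/\Lambda$ takes values in $[0,1]$ and has mean $e^{-s}$. Theorem~\ref{thm:hyper} gives
\[
\langle D_i\phi,T_\rho D_i\phi\rangle\le\Lambda^2e^{-2s/(1+\rho)}\le\Lambda z\,e^{-s(1-\rho)/2}.
\]
Moreover $\int_0^1e^{-s(1-\rho)/2}\,d\rho\le1/(1+s/4)$, which is a rearrangement of $\tanh(s/4)\le s/4$. Thus the $i$th integral in \eqref{eq:cov}, for $f=g=\phi$, is at most $\Lambda\psi(z)$.
\end{proof}

The second is a correlation inequality in the spirit of \cite{T96,KMS}. We estimate the integral as in \cite[Section~4]{CFW}, but keep the coordinates separate.

\begin{lemma}\label{lem:cov}
If $n\ge10^5$ and $f,g:\{0,1\}^n\to\{0,1\}$ are increasing, then
\[
\Cov(f,g)\ge\frac1{5\ln n}\sum_i\psi(I_i[f])\,\psi(I_i[g]).
\]
\end{lemma}

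\begin{proof}
The functions $D_if$ and $D_ig$ take values in $\{0,1\}$. Let $z$ and $z'$ be their means; if $zz'=0$, then coordinate $i$ contributes nothing to either side. Otherwise Theorem~\ref{thm:hyper} and the substitution $1/(1-\rho)=1+x$ give
\[
\int_0^1\langle D_if,T_\rho D_ig\rangle\,d\rho
\ge\int_0^\infty\frac{(zz')^{1+x}}{(1+x)^2}\,dx
\ge\int_0^\infty(zz')^{1+x}e^{-2x}\,dx
=\frac{zz'}{2+\ln(1/(zz'))}.
\]
Put $s=\ln_+(\lambda/z)$, $s'=\ln_+(\lambda/z')$ and $L=2+2\ln(1/\lambda)$. Since $4\le L\le\frac54\ln n$, the last denominator is at most
\[
L+s+s'\le\tfrac54(\ln n)(1+s/4)(1+s'/4).
\]
Now apply \eqref{eq:cov}.
\end{proof}

\section{The excess over Katona's bound}\label{sec:excess}

\subsection{Cross-intersecting families}

Two cross $t$-intersecting families can have average measure above Katona's bound. We show that the excess is at most quadratic in the difference of their measures.

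\begin{lemma}\label{lem:cross}
Let $t=h+1\ge2$ and $N=2r+h\ge2000h^2$. If $\cU,\cV\subseteq2^{[N]}$ are cross $t$-intersecting and have measures $u$ and $v$, then
\[
u+v\le2w(N,t)+\frac{1.5h}{\sqrt N}\,(u-v)^2 .
\]
\end{lemma}

\begin{proof}
Write $w=w(N,t)$, $\gamma=u+v-2w$ and $\sigma=r/N<1/2$, and let $\nu_k$ be as in \eqref{eq:levels}. We may assume that $u\ge v$ and $\gamma>0$, so that $u>w$.

The families $\cU^c$ and $\cV$ are at Hamming distance at least $t$. Theorem~\ref{thm:harper} provides balls $\cP,\cQ$ of measures $u,v$. No $P\in\cP$ and $Q\in\cQ$ are disjoint with $|P|+|Q|=2r$, for then $|P\triangle([N]\setminus Q)|=h<t$. Let $\alpha_k$ and $\beta_k$ be the densities of $\cP$ and $\cQ$ among the sets of size $r+k$, taken to be $0$ if there are no such sets. A uniformly random pair of disjoint sets of sizes $r+k$ and $r-k$ shows that
\[
\alpha_k+\beta_{-k}\le1\qquad(|k|\le r).
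\]
Since $u>w$, \eqref{eq:levels} shows that $\cP$ contains all sets of size less than $r$ and that $\alpha_0>\sigma$. Hence $\beta_1=0$, and so $\beta_k=0$ for all $k\ge1$. Put $\xi=\alpha_0-\sigma>0$, $\eta=\beta_0-\sigma$ and $S=\sum_{k\ge1}\alpha_k\nu_k$. By \eqref{eq:levels},
\begin{equation}\label{eq:split}
u-w=\xi\nu_0+S,
\qquad
\gamma\le(\xi+\eta)\nu_0+\sum_{k\ge1}\alpha_k(\nu_k-\nu_{-k}).
\end{equation}

The $r$-sets of $\cP$ and $\cQ$ are cross $1$-intersecting. In terms of $\xi$ and $\eta$, Theorem~\ref{thm:hoffman} says that $\sigma(1-\sigma)(\xi+\eta)+(1-2\sigma)\xi\eta\le0$, that is,
\[
\bigl(\sigma(1-\sigma)+(1-2\sigma)\xi\bigr)(\xi+\eta)\le(1-2\sigma)\xi^2 .
\]
Therefore
\begin{equation}\label{eq:middle}
\xi+\eta\le\frac{1-2\sigma}{\sigma(1-\sigma)}\,\xi^2\le\frac{2h}r\,\xi^2 .
\end{equation}

For the other levels, we have $\nu_k-\nu_{-k}\le(2hk/r)\nu_k$ for all $k\ge1$. This is trivial for $k>r$, and for $k\le r$ it follows from
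\[
\frac{\nu_{-k}}{\nu_k}=\prod_{i=1}^h\Bigl(1-\frac{2k}{r+k+i}\Bigr)\ge1-\frac{2hk}r .
\]
Let $0\le l<k$. Then $\nu_0\nu_k\le\nu_l\nu_{k-l}$ because the binomial coefficients are log-concave, and $\alpha_k\le\alpha_l\alpha_{k-l}$ because $\cP$ is a ball. Summing over all such pairs $(l,k)$ gives
\[
\nu_0\sum_{k\ge1}k\,\alpha_k\nu_k
\le\sum_{0\le l<k}(\alpha_l\nu_l)(\alpha_{k-l}\nu_{k-l})
\le(\nu_0+S)S\le(2\xi\nu_0+S)S,
\]
where the last step holds because $S>0$ forces $\xi=1-\sigma>1/2$. With \eqref{eq:split} and \eqref{eq:middle}, this yields
\[
\gamma\le\kappa\bigl(\xi^2\nu_0^2+2\xi\nu_0S+S^2\bigr)=\kappa(u-w)^2,
\qquad\text{where }\kappa=\frac{2h}{r\nu_0}.
\]

Finally, $r\ge0.499N$ and Lemma~\ref{lem:binomial}(i) give $\kappa\le5.1h/\sqrt N<0.12$. Thus $u-v=2(u-w)-\gamma\ge1.88(u-w)$, and the lemma follows from $5.1/1.88^2<1.5$.
\end{proof}

\subsection{The influence of the last coordinates}

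The following is the key lemma. Its counterpart in \cite[Section~3]{CFW} involves the influences themselves, whereas here they are damped by $\psi$.

\begin{lemma}\label{lem:tail}
Let $\cA\subseteq2^{[n]}$ be increasing, left-shifted and $t$-intersecting, where $t=h+1\ge2$. If $2000h^2\le j<n$, then
\[
\mu(\cA)-w(j,t)\le\frac{0.6h}j\sum_{i>j}\psi(I_i[\cA]).
\]
\end{lemma}

\begin{proof}
Choose $N\in\{j,j+1\}$ with $N\equiv h\pmod2$, so that $w(N,t)=w(j,t)$. Let $Y=[n]\setminus[N]$. For $y\subseteq Y$, put
\[
\cA_y=\{A\subseteq[N]:A\cup y\in\cA\},\qquad\phi(y)=\mu(\cA_y).
\]
The families $\cA_y$ and $\cA_{Y\setminus y}$ are cross $t$-intersecting. Averaging Lemma~\ref{lem:cross} over $y$, we get
\begin{equation}\label{eq:excess}
\mu(\cA)-w(N,t)\le\frac{0.75h}{\sqrt N}\,\E\bigl(\phi(y)-\phi(Y\setminus y)\bigr)^2\le\frac{3h}{\sqrt N}\Var(\phi).
\end{equation}

For $i\in Y\setminus y$, the derivative $D_i\phi(y)$ is the measure of $\cA_{y\cup\{i\}}\setminus\cA_y$. This family is an antichain. Indeed, let $A\in\cA_{y\cup\{i\}}$ and $A\subsetneq A'\subseteq[N]$. Shifting $i$ to an element of $A'\setminus A$ turns $A\cup y\cup\{i\}$ into a member of $\cA$ contained in $A'\cup y$, so $A'\in\cA_y$.

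By Theorem~\ref{thm:sperner} and Lemma~\ref{lem:binomial}(i), it follows that $0\le D_i\phi\le0.8/\sqrt N$. Also $I_i[\phi]=I_i[\cA]$ for $i\in Y$. Lemma~\ref{lem:var} now gives $\Var(\phi)\le\frac{0.2}{\sqrt N}\sum_{i>N}\psi(I_i[\cA])$. Insert this in \eqref{eq:excess} and use $N\ge j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section $n,p,q$ satisfy the hypotheses of Theorem~\ref{thm:main}, the pair $\cA,\cB$ satisfies \eqref{eq:pair}, and $C$ is given by \eqref{eq:C}. Put $a_i=\psi(I_i[\cA])$ and $b_i=\psi(I_i[\cB])$, so that $0\le b_1\le\dots\le b_n$. Lemma~\ref{lem:cov} gives
\begin{equation}\label{eq:Clower}
C\ge\frac1{5\ln n}\sum_{i=1}^na_ib_i\ge0 .
\end{equation}
By Lemma~\ref{lem:numerical}, we also have
\begin{equation}\label{eq:half}
\sqrt{n/2-2}\ge0.7\sqrt n\ge225\bigl(\max\{p,q\}-1\bigr).
\end{equation}

\subsection{A lower bound for the covariance}

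\begin{proposition}\label{prop}
Let $m$ be admissible for $p$, with $10^4(p-1)^2\le m\le n/2+1$, and let $0\le\eps\le1$. If $\mu(\cA)\ge(1-\eps)w(m-2,p)+\eps w(m,p)$, then
\[
C\ge\eps\bigl(\mu(\cB)-w(n-m,q)\bigr).
\]
\end{proposition}

\begin{proof}
Write $\tau_j=\sum_{i>j}a_i$. For $j<m$ we have $w(j,p)\le w(m-2,p)$, and hence $\mu(\cA)-w(j,p)\ge\eps\bigl(w(m,p)-w(j,p)\bigr)$. If $m/4\le j<m$, then Lemmas~\ref{lem:tail} and~\ref{lem:binomial}(ii) give
\[
\tau_j\ge0.65\,\eps j\Bigl(\frac1{\sqrt j}-\frac1{\sqrt m}\Bigr)
=0.65\,\eps\,\frac{\sqrt j}{\sqrt j+\sqrt m}\cdot\frac{m-j}{\sqrt m}
\ge\frac{0.65\,\eps}3\cdot\frac{m-j}{\sqrt m}.
\]
For smaller $j$, use $\tau_j\ge\tau_{\lceil m/4\rceil}$ and $m-\lceil m/4\rceil\ge0.74m$. In both cases
\[
\tau_j\ge\frac{0.16\,\eps}{\sqrt m}\,(m-j)\qquad(0\le j<m).
\]
Set $b_0=0$. As $(b_i)$ is nondecreasing, summation by parts gives
\begin{equation}\label{eq:abel}
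\sum_{i=1}^na_ib_i=\sum_{j=0}^{n-1}(b_{j+1}-b_j)\tau_j
\ge\frac{0.16\,\eps}{\sqrt m}\sum_{j=0}^{m-1}(b_{j+1}-b_j)(m-j)
=\frac{0.16\,\eps}{\sqrt m}\sum_{i=1}^mb_i .
\end{equation}
By \eqref{eq:half}, Lemma~\ref{lem:tail} applies to $\cB$ with the order of $[n]$ reversed and $j=n-m$. It gives
\[
\mu(\cB)-w(n-m,q)\le\frac{0.6(q-1)}{n-m}\sum_{i=1}^mb_i .
\]
Since $(n-m)/\sqrt m\ge0.7\sqrt n$, we conclude from \eqref{eq:abel} and \eqref{eq:Clower} that
\[
\eps\bigl(\mu(\cB)-w(n-m,q)\bigr)
\le\frac{0.6\cdot5}{0.16\cdot0.7}\cdot\frac{(q-1)\ln n}{\sqrt n}\,C
\le\frac{27(q-1)\ln n}{\sqrt n}\,C\le C,
\]
where the last step is \eqref{eq:range}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from the first by Lemma~\ref{lem:numerical}. By Section~\ref{sec:shift}, it remains to prove that
\begin{equation}\label{eq:goal}
\mu(\cA)\mu(\cB)-B_n\le C .
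\end{equation}
Choose $n_1$ admissible for $p$ with $|n_1-n/2|\le1$, and then $n_2\in\{n-n_1-1,\,n-n_1\}$ admissible for $q$. Both lie in $[n/2-2,\,n/2+1]$. Put
\[
w_1=w(n_1,p)=w(n-n_2,p),\qquad w_2=w(n_2,q)=w(n-n_1,q).
\]
Lemma~\ref{lem:binomial}(iii) and \eqref{eq:half} show that $w_1,w_2\ge0.4982$. Thus $B_n\ge w_1w_2>0.2482$.

\smallskip\noindent
\emph{Case 1: $\mu(\cA)\ge w_1$ and $\mu(\cB)\ge w_2$.}
Proposition~\ref{prop} with $m=n_1$ and $\eps=1$ gives $\mu(\cB)-w_2\le C$. Symmetrically, $\mu(\cA)-w_1\le C$. Since $\mu(\cA),w_2\le1/2$,
\[
\mu(\cA)\mu(\cB)-w_1w_2=\mu(\cA)\bigl(\mu(\cB)-w_2\bigr)+w_2\bigl(\mu(\cA)-w_1\bigr)\le C,
\]
which implies \eqref{eq:goal}.

\smallskip\noindent
\emph{Case 2: $\mu(\cA)<w_1$ or $\mu(\cB)<w_2$.}
By symmetry, assume the former. Let $m_0$ be the least integer admissible for $p$ with $m_0\ge10^4(p-1)^2$. Lemma~\ref{lem:binomial}(iii) gives $w(m_0,p)<0.4962$. So if $\mu(\cA)<w(m_0,p)$, then $\mu(\cA)\mu(\cB)<0.2481<B_n$ and \eqref{eq:goal} holds. Otherwise
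\[
\mu(\cA)=(1-\eps)w(k,p)+\eps w(k+2,p)
\]
for some $\eps\in[0,1]$ and some admissible $k$ with $m_0\le k\le n_1-2$. Apply Proposition~\ref{prop} twice, with $(k,1)$ and with $(k+2,\eps)$ in place of $(m,\eps)$. By the definition of $B_n$,
\begin{align*}
\mu(\cA)\mu(\cB)-B_n
&\le(1-\eps)\,w(k,p)\bigl(\mu(\cB)-w(n-k,q)\bigr)\\
&\qquad+\eps\,w(k+2,p)\bigl(\mu(\cB)-w(n-k-2,q)\bigr)\\
&\le(1-\eps)\,w(k,p)\,C+w(k+2,p)\,C\le C. \qedhere
\end{align*}
\end{proof}

\appendix
\section{Proofs of the numerical estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
(i) Wallis's inequalities state that
\[
\sqrt{\frac2{\pi(N+2)}}\le2^{-N}\binom N{\lfloor N/2\rfloor}\le\sqrt{\frac2{\pi N}},
\]
and $0.797<\sqrt{2/\pi}<0.8$. For $r\le i<\lfloor N/2\rfloor$ we have $\binom Ni/\binom N{i+1}\ge1-2h/N$, and there are at most $h/2$ such $i$. Hence $\binom Nr\ge(1-h^2/N)\binom N{\lfloor N/2\rfloor}$, which gives the lower bound.

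(ii) Let $N=2r+h\ge2000h^2$. By \eqref{eq:levels} and (i),
\[
w(N+1,t)-w(N-1,t)=\frac h{2N}\,\nu_0\ge\frac{0.395h}{N^{3/2}}\ge\frac{0.39h}{(N-1)^{3/2}}
\ge0.39h\Bigl(\frac1{\sqrt{N-1}}-\frac1{\sqrt{N+1}}\Bigr).
\]
Summing proves (ii) for admissible $j$. For other $j$, start the sum at $j-1$ and use $w(j,t)=w(j-1,t)$.

(iii) For the lower bound, apply (ii) to $w(m',t)-w(m,t)$ and let $m'\to\infty$. For the upper bound, $1-2w(m,t)$ is the measure of the $h$ middle levels of $2^{[m]}$, and (i) bounds each of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numerical}]
Put $H=\max\{p,q\}-1$ and write $n=2^{15}y^3$. If $y\ge p+q-2$, then $H\le y-1$. Using $\ln n\le10.4+3\ln y$, $y-1\le0.4y^{3/2}$ and $\ln y\le0.75\sqrt y$, we get
\[
28H\ln n\le28\,(4.16+2.25)\,y^{3/2}<181\,y^{3/2}<\sqrt n .
\]
For the second claim, the function $\sqrt z/\ln z$ first decreases and then increases on $[2,10^5]$, and it is less than $28$ at both ends. So \eqref{eq:range} forces $n>10^5$, and then $28\ln n>322$.
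\end{proof}

\end{document}
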